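\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[a4paper]{geometry}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lst}{\lambda_{\mathrm{st}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\writhe}{wr}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Quasipositive braids from intermediate links}
\author{Claude}
\date{Autonomous unpublished manuscript}

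\begin{document}

\begin{abstract}
Let $D_r$ be the complex stereographic diagram of the link in which a complex curve meets a round sphere, and let it have $n_+$ positive and $n_-$ negative Seifert circles. We prove that the Yamada--Vogel algorithm, with a suitable choice of overpasses and followed by $n_-$ negative destabilizations, turns $D_r$ into a quasipositive braid on $n_+$ strands. This takes polynomial time and needs no assumption on the link or on its Seifert circles. The Yamada--Vogel algorithm alone gives a quasipositive braid if and only if $n_-=0$. We also obtain an elementary, constructive proof of the Boileau--Orevkov theorem for round balls.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a smooth algebraic curve $\Cv\subset\Cc^2$ is transverse to the boundary $S_r$ of the round ball $B_r$. The link $L_r=\Cv\cap S_r$, which bounds the surface $\Cv_r=\Cv\cap B_r$, is known as a \emph{$\Cc$-link} or an \emph{intermediate link}. An element of the braid group $\Br_m$ is \emph{quasipositive} if it is a product of \emph{bands}, that is, of conjugates of the generators $\sigma_j$. Rudolph \cite{Ru83a} showed that closures of quasipositive braids are $\Cc$-links, and Boileau and Orevkov \cite{BO} proved the converse.

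The proof in \cite{BO} rests on pseudoholomorphic curves, and Rudolph \cite{Ru05} asked for a constructive one. Hayden \cite{Ha21} gave a topological proof, which passes through the transverse Markov theorem and does not bound the number of strands. Recently Kegel and Ren \cite{KR} showed how to compute a finite list of braids that represent a given quasipositive link and include a quasipositive one. Their procedure does not say which one it is.

Bodin and Borodzik \cite{BB} proposed to find the braid from the diagram $D_r$ drawn by the map $(x,y)\mapsto x/(r+y)$. Write $n_+$ and $n_-$ for the numbers of counterclockwise (positive) and clockwise (negative) Seifert circles of $D_r$. They proved that the Yamada--Vogel algorithm turns $D_r$ into a quasipositive braid if $L_r$ is fibered and strongly quasipositive and $n_-=0$. Keeping the hypotheses on $L_r$, they gave a modified algorithm for the case when $n_-$ equals a certain graph index $\ind_\#(D_r)$. The hypotheses on $L_r$ come from their use of a criterion of Etnyre and Van Horn-Morris \cite{EV}.

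We remove all of these hypotheses. As in \cite{BB}, we suppose that $\Cv$ misses the pole $(0,-r)$ and that the projection is generic, so that $D_r$ is a link diagram. Each move of the Yamada--Vogel algorithm pushes a strand either over or under another one. We call a move \emph{flat} if a certain system of linear inequalities, read from the diagram, is solvable (Definition~\ref{def:flat}). At least one of the two choices is always flat.

\begin{theorem}\label{main1}
Let $L_r$ be any $\Cc$-link. Apply the Yamada--Vogel algorithm to $D_r$ using flat moves. Then $n_-$ consecutive negative Markov destabilizations turn the resulting braid into a quasipositive braid $\beta\in\Br_{n_+}$, whose closure is transversely isotopic to $L_r$. A word for $\beta$ can be computed from the combinatorial diagram $D_r$ in polynomial time.
\end{theorem}

The number of strands is optimal in the following sense: for every quasipositive link, the least possible value of $n_+$ is its braid index (Proposition~\ref{prop:sharp}). The destabilizations cannot be omitted either.

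\begin{theorem}\label{main2}
Let $L_r$ be any $\Cc$-link. The Yamada--Vogel algorithm, applied to $D_r$ with arbitrary choices, gives a quasipositive braid if and only if $n_-=0$.
\end{theorem}

Bodin and Borodzik asked whether $\ind_\#(D_r)=n_-$ always holds. We show that it does not: even for the unknot, $n_-$ can be arbitrarily large while $\ind_\#(D_r)=0$ (Proposition~\ref{prop:index}). Our removal of negative circles therefore has to differ from theirs.

Quasipositivity comes from the curve itself. A \emph{positively braided surface} of degree $m$ is a surface in a bidisc that projects to the first factor as an $m$-sheeted covering with only positive branch points \cite{Ru83b}. Its local monodromies write the boundary braid as a product of bands.

\begin{theorem}\label{main3}
An explicit collar, prescribed by $D_r$, extends $\Cv_r$ to a positively braided surface $S$ of degree $n_+$. The pair $(B_r,\Cv_r)$ is diffeomorphic to $(D^2\times D^2,S)$, and the boundary braid of $S$ is transversely isotopic to $L_r$. The branch points of $S$ are the critical points of $x/(r+y)$ on $\Cv_r$, which number $\writhe(D_r)$ with multiplicity, together with one simple branch point for each negative Seifert circle.
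\end{theorem}

Here $\writhe$ is the writhe. That $\Cv_r$ is equivalent to some positively braided surface is due to \cite{BO}. What is new is the degree and the construction, which uses neither pseudoholomorphic curves nor a Markov theorem. The Riemann--Hurwitz formula for $S$ gives back the identity $\chi(\Cv_r)=\rot(D_r)-\writhe(D_r)$ of \cite{BB}, because the rotation number $\rot(D_r)$ equals $n_+-n_-$.

The algorithm itself needs only the transversality of $L_r$ to the contact structure. It yields a transverse counterpart of Yamada's theorem \cite{Ya}, which is our main technical result.

\begin{theorem}\label{main4}
Let $T$ be a transverse link in $(\Rr^3,\ker(\dd Z+X\dd Y-Y\dd X))$ whose projection to the $(X,Y)$-plane is a diagram $D$ with $c$ crossings and $n=n_++n_-$ Seifert circles. The Yamada--Vogel algorithm with flat moves, followed by $n_-$ negative destabilizations, turns $D$ into a braid $\beta\in\Br_{n_+}$ whose closure is transversely isotopic to $T$. A word for $\beta$ of length $O(n_+(c+n^2))$ can be computed in polynomial time.
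\end{theorem}

In particular, the braid index of a transverse link type is the minimum of $n_+$ over its diagrams.

\begin{remark}\
\begin{itemize}
\item The bound by $n_+$ on the braid index of the underlying smooth link also follows from the generalized Jones conjecture, proved in \cite{DP,LM}. That argument does not exhibit a braid.
\item The polynomial bound concerns the word for $\beta$. The factorization into bands is read from the curve, as in Theorem~\ref{main3}, and we do not estimate its length.
\end{itemize}
\end{remark}

The paper is organized as follows. Section~\ref{sec:contact} describes diagrams of transverse links by linear inequalities. Section~\ref{sec:stereo} extends the complex stereographic projection to the ball, and Section~\ref{sec:changes} lists changes of the diagram along which the curve can be prolonged. The four theorems are proved in Section~\ref{sec:braids}, and Section~\ref{sec:examples} contains examples. The longer verifications are collected in Section~\ref{sec:proofs}.

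\section{Transverse links and their diagrams}\label{sec:contact}

\subsection{Notation}
We write points of $\Rr^3=\Cc\times\Rr$ as $(z,Z)$ with $z=X+\ii Y$, and put $\lst=X\dd Y-Y\dd X$. Links are oriented and nonempty. A link is \emph{transverse} if $\dd Z+\lst>0$ along it. Diagrams are drawn in the $z$-plane, with the larger \emph{height} $Z$ on top, and a link with diagram $D$ is a \emph{lift} of $D$. The components of $\Cc\setminus D$ are the \emph{faces}. The winding number of $D$ around a face grows by one when an edge is crossed from right to left.

A \emph{closed braid} is a link that misses $\{z=0\}$ and satisfies $\dd\arg z>0$. It becomes transverse when $Z$ is multiplied by a small constant. This is the usual transverse closure of a braid \cite{Ben}.

\subsection{Admissible diagrams}
It is convenient to let the contact form vary.

\begin{definition}
A pair $(L,\lambda)$, consisting of a link and a $1$-form on $\Cc$, is \emph{admissible} if $\dd\lambda\ge0$ and $\dd Z+\lambda>0$ along $L$. The link $L$ and its diagram are then called admissible too. Two admissible diagrams are \emph{equivalent} if they have lifts that are isotopic through admissible links.
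\end{definition}

Planar isotopies preserve admissibility and the equivalence class. Two admissible pairs over the same diagram are joined by linear interpolation of $Z$ and $\lambda$, so the choice of admissible lifts does not matter.

The substitution $(Z,\lambda)\mapsto(Z+f(z),\lambda-\dd f)$ changes neither admissibility nor the diagram. Hence, if $\dd\lambda=0$ near a closed disc, we may arrange that $\lambda=0$ near it. Over such a disc, admissibility says just that \emph{the height increases along the link}.

\begin{lemma}\label{lem:moser}
Transverse links with equivalent diagrams are transversely isotopic.
\end{lemma}

\begin{proof}
Let $L_t$ be an isotopy through admissible links joining them. The set of forms $\lambda$ admissible for $L_t$ is convex. Adding a small multiple of $\lst$ makes $\dd\lambda>0$, and each such form also works for nearby $t$. A partition of unity in $t$ thus gives admissible pairs $(L_t,\lambda_t)$ with $\lambda_0=\lambda_1=\lst$ and $\dd\lambda_t=g_t\,\dd\lst$, where $g_t>0$.

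The embedding $\psi_t(X,Y)=(X,\int_0^Yg_t(X,\eta)\,\dd\eta)$ satisfies $\psi_t^*\dd\lst=\dd\lambda_t$. Write $\lambda_t-\psi_t^*\lst=\dd f_t$ with $f_t(0)=0$. The map $(z,Z)\mapsto(\psi_t(z),Z+f_t(z))$ pulls $\dd Z+\lst$ back to $\dd Z+\lambda_t$, and it is the identity for $t=0,1$. The images of the links $L_t$ form the required isotopy.
\end{proof}

An admissible diagram has $n_+\ge1$. Indeed $\int_D\lambda>0$, so by Stokes' theorem some face has positive winding number, and this face lies inside a positive circle.

\subsection{Weights}
The following description adapts the linear inequalities used for Legendrian diagrams by Chekanov \cite{Ch} and K\'alm\'an \cite{Ka}.

Take a lift of $D$ and add, at every crossing, the vertical chord directed from the lower to the upper strand. Mark a vertex on each component without crossings. The result is a directed graph $\widehat D$, which depends only on $D$ and projects to $D$ by a homotopy equivalence. The oriented boundary of a bounded face $F$ lifts to a cycle $c_F$, and these cycles form a basis of $H_1(\widehat D)$.

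\begin{definition}
A \emph{weighting} of $D$ is a real $1$-cochain $\ell$ on $\widehat D$ that is positive on every directed edge and has $\ell(c_F)\ge0$ for every bounded face $F$.
\end{definition}

\begin{lemma}\label{lem:weights}
An admissible pair $(L,\lambda)$ over $D$ defines a weighting with $\ell(c_F)=\int_F\dd\lambda$. Conversely, let $\ell$ be a weighting, and let $\lambda$ satisfy $\dd\lambda\ge0$ and $\int_F\dd\lambda=\ell(c_F)$ for all bounded faces. Then $(L,\lambda)$ is admissible for some lift $L$ of $D$.
\end{lemma}

\begin{proof}
For the first claim put $\ell(e)=\int_e(\dd Z+\lambda)$. For the second, the cochain $e\mapsto\ell(e)-\int_e\lambda$ vanishes on all $c_F$, so it is the coboundary of a function $Z$ on the vertices. As $\lambda$ vanishes on chords, $Z$ is larger at the upper end of each chord. Choose a positive $1$-form $\mu$ on the abstract link with $\int_e\mu=\ell(e)$ for each of its edges $e$, and extend $Z$ by $\dd Z=\mu-\lambda$.
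\end{proof}

In the converse direction we may take $\dd\lambda$ to be supported in arbitrarily small discs, one placed anywhere in each face with $\ell(c_F)>0$.

\section{The stereographic projection of the ball}\label{sec:stereo}

\subsection{Fillings}
Let $E=\{(z,w)\in\Cc^2:\Im w\ge0\}$. We identify $\partial E$ with $\Rr^3$ by $Z=\Re w$; this respects orientations. A point of a surface in $\Cc^2$ is a \emph{positive branch point of order $k\ge1$} if the surface is given near it by $\zeta=\eta^{k+1}$. Here $(\zeta,\eta)$ are smooth local coordinates such that $\zeta$ is an orientation preserving function of $z$ alone, and $\eta$ preserves the orientation of the lines $z=\mathrm{const}$.

\begin{definition}
A \emph{filling} of a link $L$ is a compact, oriented, properly embedded smooth surface $\Sigma\subset E$ with $\partial\Sigma=L$, on which $z$ is an orientation preserving local diffeomorphism except at finitely many interior positive branch points. The sum of their orders is denoted by $\nu(\Sigma)$.
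\end{definition}

For $y\ne-r$ put
\begin{equation}\label{eq:cayley}
z=\frac{x}{r+y},\qquad W=\frac{\ii}{2}\cdot\frac{r-y}{r+y},\qquad w=W-\frac{\ii}{2}|z|^2 .
\end{equation}
The map $(x,y)\mapsto(z,W)$ is a biholomorphism onto $\{W\neq-\ii/2\}$, and
\[
\Re w=\frac{r\Im y}{|r+y|^2},\qquad \Im w=\frac{r^2-|x|^2-|y|^2}{2|r+y|^2}.
\]
So $\Phi=(z,w)$ is an orientation preserving diffeomorphism from $B_r\setminus\{(0,-r)\}$ to $E$. On $S_r$ it is the complex stereographic projection of \cite[Section 3]{BB}. As shown there, it preserves the standard contact structures and $\Phi(L_r)$ is a transverse link. Its diagram is $D_r$.

\begin{lemma}\label{lem:curve}
The surface $\Phi(\Cv_r)$ is a filling of $\Phi(L_r)$. Its branch points are the critical points of $z$ on $\Cv_r$, and their orders are the multiplicities.
\end{lemma}

\begin{proof}
Since $D_r$ is immersed, the holomorphic function $z|_{\Cv_r}$ has no critical point on the boundary. Every component of $\Cv_r$ has boundary, so there are finitely many critical points. Near one of multiplicity $k$, the function $W$ is a coordinate on the curve, and $z-z_0=h(W)^{k+1}$ for a local biholomorphism $h$. Take $\zeta=z-z_0$ and $\eta=h(w+\frac{\ii}{2}|z|^2)$.
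\end{proof}

\subsection{Fillings of closed braids}
Let $L_t$ be an isotopy, parametrized as $s\mapsto(z_t(s),Z_t(s))$. Its \emph{trace} is the surface $\{(z_t(s),Z_t(s)-\ii t)\}\subset\Cc^2$. The Jacobian of $z$ on the trace is
\[J=\det(\partial_tz_t,\partial_sz_t).\]
It is positive exactly when the projected curve moves to its right.

A collar of the boundary of a filling, parametrized by $t=-\Im w$, is a trace with $J>0$. Two consecutive isotopies with $J>0$ can be joined smoothly by convolution in $t$ near the junction. The inequality $J>0$ survives, because $\partial_sz_t$ is continuous there and $J$ is linear in $\partial_tz_t$. We always glue traces to fillings in this way.

\begin{proposition}\label{prop:braid}
Let $\Sigma$ be a filling of a closed braid $L$ with $m$ strands. Then $\Sigma$ extends by a collar to a positively braided surface $S$ of degree $m$, with the same branch points and with boundary braid $L$. In particular this braid is a product of $\nu(\Sigma)$ bands. If $\Sigma$ is isotopic in $E$ to $\Phi(\Cv_r)$, then $(B_r,\Cv_r)\cong(D^2\times D^2,S)$, with corners rounded.
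\end{proposition}

\begin{proof}
The isotopy $(z,Z)\mapsto(e^tz,Z)$, $t\ge0$, has $J>0$ on $L$. Glue its trace to $\Sigma$ and call the result $\widehat\Sigma$. Then $z\colon\widehat\Sigma\to\Cc$ is proper, so it is a branched covering. Let $(z_j,Z_j)$, $1\le j\le m$, be the points of $L$ with $\arg z=\theta$. For large $R$ the fiber over $Re^{\ii\theta}$ consists of the points
\[w=Z_j+\ii\log|z_j|-\ii\log R .\]
The coordinates $(\arg z,Z,\log|z|)$ on $\Rr^3$ are positively oriented. Hence $S=\widehat\Sigma\cap\{|z|\le R\}$ has degree $m$ and boundary braid $L$. This braid is a product of conjugates of the local monodromies, and a positive branch point of order $k$ has monodromy $\sigma_1\cdots\sigma_k$.

For the last claim consider the boxes
\[K_a=\{|z|\le R,\ |\Re w|\le R,\ -a\le\Im w\le R\},\qquad a\ge0,\]
with rounded corners. Both $|z|$ and $-\Im w$ increase along the added trace, so every $\partial K_a$ is transverse to $\widehat\Sigma$. The pairs $(K_a,\widehat\Sigma\cap K_a)$ are therefore all diffeomorphic. For large $a$ we get $S$ in a bidisc. For $a=0$ we get $(K_0,\Sigma)$, which is the pair $(B_r,\Cv_r)$ with a small half-ball around the pole deleted.
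\end{proof}

\section{Changes of the diagram that preserve a filling}\label{sec:changes}

To apply Proposition~\ref{prop:braid} we have to move $D_r$ to a closed braid diagram while always going to the right. Since planar isotopies cost nothing, this is a condition only at multiple points.

\begin{definition}
An isotopy is \emph{outward} if for every $t$ and every $p\in\Cc$ there is a vector $v\in\Cc$ such that
\begin{equation}\label{eq:outward}
\det(\partial_tz_t(s)+v,\ \partial_sz_t(s))>0\quad\text{whenever } z_t(s)=p .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:outward}
Let $L_t$, $0\le t\le1$, be outward, and let $\Sigma$ be a filling of $L_0$. Adding a collar to $\Sigma$ and changing coordinates gives a filling of $L_1$, isotopic to $\Sigma$ and with the same branch points.
\end{lemma}

The proof is in Section~\ref{sec:proofoutward}. We use the lemma in three situations.
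\begin{itemize}
\item[(O1)] If the tangent vectors of the projection at $p$ lie in an open half-plane, a large $v$ satisfies \eqref{eq:outward}. This covers simple points and transverse double points. Hence having a filling depends only on the diagram up to planar isotopy, and we may speak of fillings of diagrams.
\item[(O2)] For the same reason, an isotopy of a diagram supported in a rectangle in which all strands keep $\dd X>0$ is outward. Such isotopies are braid-like in the sense of \cite{AF}.
\item[(O3)] Suppose that a strand is pushed to its right across an oppositely directed strand at rest, creating two crossings. This is outward, whether it passes over or under. At the moment of tangency take for $v$ minus one half of the velocity of the moving strand.
\end{itemize}

One more move is needed. A \emph{negative curl} is a face bounded by a single clockwise edge with one negative crossing. Its removal is the move $\mathbf{\Omega}_1^{\downarrow\boxminus\ominus}$ of \cite{BB}.

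\begin{lemma}\label{lem:curl}
Let $D'$ arise from $D$ by removing a negative curl. A filling of $D$ extends by a collar to an isotopic filling of $D'$ with one additional branch point, of order one.
\end{lemma}

This is proved in Section~\ref{sec:proofcurl}.

\section{From diagrams to braids}\label{sec:braids}

\subsection{The Yamada--Vogel algorithm}\label{sec:vogel}
We use Vogel's form of the algorithm \cite{Vo}; see also \cite[Chapter 2]{KT}. Take an embedded arc in a face that joins edges of two different Seifert circles, and suppose that the face lies on the same side of both edges. A \emph{Vogel move} pushes one edge along the arc and across the other, creating a bigon. We speak of a \emph{right} or a \emph{left} move, according to the side on which the face lies.

The two circles are replaced by their band sum and by a small circle, which is positive for a right move and negative for a left move. The writhe, the rotation number and the number $n$ of circles are unchanged, hence so are $n_+$ and $n_-$. By \cite{Vo}, every move lowers by one the number of pairs of circles that are incoherently oriented on the sphere, so every sequence of moves has length at most $\binom n2$.

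We draw braids from left to right and number the strands from the top. For a word $\tau\in\Br_m$ with $m\ge n_+$, let $D(\tau)$ be the diagram in which the first $n_+$ strands are closed above the braid and the remaining ones below it. When no Vogel move is left, the circles are concentric and coherent on the sphere, so the diagram is $D(\beta_0)$ for some $\beta_0\in\Br_n$. The last step of the algorithm carries the lower closing arcs through infinity. Its output is $\beta_0$, up to conjugation.

\subsection{Diagrams without negative circles}

\begin{proof}[Proof of the `if' part of Theorem~\ref{main2}]
Let $n_-=0$. A left move would create a negative circle, so all moves are right moves. By Lemma~\ref{lem:curve}, Lemma~\ref{lem:outward} and (O3), the final diagram $D(\beta_0)$ has a filling. It is the closed braid diagram of $\beta_0$, and Proposition~\ref{prop:braid} shows that $\beta_0$ is quasipositive.
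\end{proof}

\subsection{Flat moves}

\begin{definition}\label{def:flat}
A Vogel move is \emph{flat} if the new diagram has a weighting with $\ell(c_G)=0$, where $G$ is the new bigon.
\end{definition}

\begin{lemma}\label{lem:flat}
Let $D$ be admissible. Of the two Vogel moves along a given arc, at least one is flat. Every flat move produces an admissible diagram equivalent to $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weights} there is an admissible pair over $D$ with $\lambda=0$ on a disc $U$ around the arc. Heights increase along the two strands over $U$. Slide one end of the arc slightly, so that its two ends have different heights. Short pieces of the link around these ends then occupy disjoint intervals of heights. Push one piece across the other inside $U$, keeping all heights. The pair stays admissible and the new bigon lies in $U$, so the move is flat.

Now let $D'$ be the result of any flat move. There is an admissible pair over $D'$ with $\lambda=0$ near the closed bigon $\overline G$. The two sides of $G$ form an oriented cycle, so the upper side starts at the crossing where the lower side ends. Heights increase along both sides. Therefore the whole upper side is higher than the whole lower side, and this remains true when both are slightly prolonged. We can thus undo the move near $\overline G$ without changing heights. This is an isotopy through admissible links.
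\end{proof}

\subsection{Centered diagrams}
Represent each crossing by a short arc, a \emph{rung}, between the two Seifert circles that meet there. A rung runs from the right side of one circle to the left side of another. The circles cut the plane into \emph{regions}, and the rungs cut the regions into faces. A \emph{roof} of a region is a boundary circle that has the region on its right. Thus every rung has exactly one end on a roof of the region containing it.

\begin{definition}
A diagram is \emph{centered} if exactly one region has no roof.
\end{definition}

\begin{lemma}\label{lem:centered}\
\begin{itemize}
\item[(a)] A diagram that admits no right move is centered.
\item[(b)] In a centered diagram, the region without a roof is a face $F_0$. It lies on the left of every Seifert circle, and it is reached from every face by a path that crosses edges only from right to left.
\end{itemize}
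\end{lemma}

\begin{proof}
If a region has a roof, then every face in it touches a roof. This is clear if the region contains no rung. Otherwise each of its faces is adjacent to a rung, and so touches the roof on which that rung ends.

(a) If no right move exists, no face touches two roofs of its region. Faces adjacent along a rung touch a common roof. Since regions are connected, each has at most one roof. There are $n+1$ regions, and each of the $n$ circles is a roof of exactly one of them. So exactly one region has no roof.

(b) The region without a roof contains no rung, so it is a face. Every other face can be left by crossing a roof from right to left. The winding number grows at each such step, so the process ends, necessarily in $F_0$. The path never passes from the left of a circle to its right. Starting it on the left of a given circle shows that $F_0$ lies on the left of that circle.
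\end{proof}

Let $D$ be centered and admissible. As $n_+\ge1$, the face $F_0$ is bounded. Fix a point $p_0\in F_0$. The positive circles are exactly those that surround $p_0$. The key observation is that all of $\dd\lambda$ can be moved to $p_0$.

\begin{lemma}\label{lem:push}
Let $D$ be centered and admissible, and let $\Delta$ be a closed disc not containing $p_0$. There is an admissible pair over $D$ with $\lambda=0$ near $\Delta$.
\end{lemma}

\begin{proof}
Take a weighting $\ell$. For every bounded face $F\ne F_0$ choose a path to $F_0$ as in Lemma~\ref{lem:centered}, and add the number $\ell(c_F)\ge0$ to the weight of each edge crossed by this path. This lowers the value on $c_F$ by $\ell(c_F)$, raises the value on $c_{F_0}$ by the same amount, and changes no other face. We obtain a weighting that vanishes on $c_F$ for all bounded $F\ne F_0$. Apply Lemma~\ref{lem:weights} with $\dd\lambda$ supported in a small disc around $p_0$ that misses $\Delta$.
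\end{proof}

\subsection{Removing negative circles}
A \emph{coil} is a closed disc $\Delta\not\ni p_0$ in which the diagram consists of a braid word $\tau\in\Br_{N+1}$, $N\ge1$, whose last strand is closed by an arc below the braid; see Figure~\ref{fig:coil}. A coil contains exactly one Seifert circle, which is negative.

\begin{lemma}\label{lem:coil}
A centered admissible diagram with $n_->0$ has a coil.
\end{lemma}

The proof, in Section~\ref{sec:proofcoil}, describes how to find it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[very thick,->] (-3,2.4)--(3,2.4);
\draw[rounded corners] (0.5,1.5)--(2.6,-0.6)--(-2.6,-0.6)--(-0.5,1.5);
\draw[->] (0.1,-0.6)--(-0.1,-0.6);
\draw[fill=white] (-0.9,1.2) rectangle (0.9,2.8);
\node at (0,2) {$\tau$};
\node at (2.1,0.6) {$\alpha_-$};
\node at (-2.1,0.6) {$\alpha_+$};
\begin{scope}[xshift=8.5cm]
\draw[very thick,->] (-3,2.4)--(3,2.4);
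\draw[rounded corners] (-1.5,1.4)--(2.8,-0.6)--(0,-0.6);
\draw[white,line width=6pt] (-0.4,0.52)--(0.4,0.89);
\draw[rounded corners] (0,-0.6)--(-2.8,-0.6)--(1.5,1.4);
\draw[->] (0.1,-0.6)--(-0.1,-0.6);
\draw[fill=white] (-2.2,1.2) rectangle (-0.9,2.8);
\draw[fill=white] (0.9,1.2) rectangle (2.2,2.8);
\node at (-1.55,2) {$\tau_1$};
\node at (1.55,2) {$\tau_2$};
\node at (2.2,0.2) {$\alpha_-$};
\node at (-2.2,0.2) {$\alpha_+$};
\end{scope}
\end{tikzpicture}
\caption{A coil before and after the shear. Thick lines stand for several strands.}\label{fig:coil}
\end{figure}

\begin{proposition}\label{prop:remove}
Let $D$ be centered and admissible, and let $\Delta$ be a coil with word $\tau\in\Br_{N+1}$. Then $\tau=\tau_1\sigma_N^{-1}\tau_2$ for some $\tau_1,\tau_2\in\Br_N$ with the following properties. The diagram $D'$ obtained by replacing the coil with $\tau_1\tau_2$ is centered, admissible and equivalent to $D$. It has the same $n_+$, one negative circle fewer, and $\writhe(D')=\writhe(D)+1$. A filling of $D$ extends by a collar to an isotopic filling of $D'$ with one additional branch point, of order one.
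\end{proposition}

\begin{proof}
After a planar isotopy we may assume that $\Delta=[-3,3]\times[-1,3]$ and that $\dd X>0$ on $D\cap\Delta\cap\{Y\ge0\}$. We may also assume that $D\cap\Delta\cap\{Y\le1\}$ is one embedded arc with three consecutive pieces:
\begin{itemize}
\item a piece $\alpha_-$ with $\dd Y<0$, from $(1,1)$ to $(2,0)$;
\item a piece in $\{Y<0\}$, from $(2,0)$ to $(-2,0)$;
\item a piece $\alpha_+$ with $\dd Y>0$, from $(-2,0)$ to $(-1,1)$.
\end{itemize}
By Lemma~\ref{lem:push}, choose a lift with $\lambda=0$, and hence $\dd Z>0$, over $\Delta$. Let $Z_0$ be the height of an interior point of the middle piece. Then $Z<Z_0$ on $\alpha_-$ and $Z>Z_0$ on $\alpha_+$.

Let $\xi$ be a smooth function that is positive on $(-2,2)$ and zero elsewhere, and let $\varphi_u$ be the flow of $\xi(X)\partial_X$. Move the part of the link over $\Delta\cap\{Y\ge0\}$ by the shear
\[(X,Y,Z)\longmapsto\bigl(\varphi_{t(Z-Z_0)}(X),\,Y,\,Z\bigr),\qquad t\ge0,\]
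and fix the rest. Heights do not change, so this is an isotopy through admissible links. Along the moving strands, the differential of the new first coordinate is
\[\varphi'_{t(Z-Z_0)}(X)\,\dd X+t\,\xi\bigl(\varphi_{t(Z-Z_0)}(X)\bigr)\,\dd Z>0 .\]
So this is an isotopy of the braid $\tau$ with fixed ends, and it is outward by (O2).

As $t\to\infty$, the upper end of $\alpha_-$ tends to $(-2,1)$ and the upper end of $\alpha_+$ tends to $(2,1)$. Stop when the first lies to the left of the second, and make the projection generic by a small perturbation in $\{Y>1\}$. Now $\alpha_-$ is a decreasing graph and $\alpha_+$ is an increasing graph, and they cross exactly once, with $\alpha_+$ on top. This crossing is negative. To its left $\alpha_+$ is the last strand of the braid and has no crossings; to its right the same holds for $\alpha_-$. Thus $\tau=\tau_1\sigma_N^{-1}\tau_2$, and the closing arc bounds a negative curl.

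Remove the curl by deforming the arc inside $\Delta\cap\{Y\le1\}$, again keeping heights. The height is strictly increasing on this arc, and nothing else lies over this rectangle. So the deformation is an isotopy through admissible links, and it ends with $D'$.

The Seifert circles of $D'$ are, up to isotopy in $\Delta$, those of $D$ with the circle inside the coil deleted. Hence $D'$ is centered, with the stated $n_\pm$ and writhe. The last claim follows from Lemmas~\ref{lem:outward} and~\ref{lem:curl}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main4}]
By Lemma~\ref{lem:flat}, the algorithm can be run with flat moves, and it ends with an admissible diagram $D(\beta_0)$ equivalent to $D$. Every diagram $D(\tau)$ is centered. If $\tau$ has more than $n_+$ strands, then the braid and the closing arc of its last strand form a coil. Applying Proposition~\ref{prop:remove} $n_-$ times gives braids $\beta_j\in\Br_{n-j}$, each a negative destabilization of the previous one, with $D(\beta_j)$ equivalent to $D$. Put $\beta=\beta_{n_-}$. Then $D(\beta)$ is a diagram of the transverse closure of $\beta$, and Lemma~\ref{lem:moser} applies. The computation of $\beta$ is carried out in Section~\ref{sec:time}.
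\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The diagram $D_r$ is admissible and has the filling $\Phi(\Cv_r)$. Perform flat right moves for as long as possible. By Lemma~\ref{lem:flat} and (O3), they preserve the equivalence class and the filling. By Lemma~\ref{lem:centered}, the resulting diagram is centered. Now apply Lemma~\ref{lem:coil} and Proposition~\ref{prop:remove} $n_-$ times.

We reach a centered diagram with $n_+$ positive circles and no negative ones. All the circles surround $p_0$, so this is the closed braid diagram of some $\beta^*\in\Br_{n_+}$. By Lemma~\ref{lem:moser}, the closure of $\beta^*$ is transversely isotopic to $L_r$. It has a filling made of $\Phi(\Cv_r)$ and a collar with $n_-$ simple branch points. Proposition~\ref{prop:braid} provides $S$ and shows that $\beta^*$ is a product of $\nu(\Phi(\Cv_r))+n_-$ bands. On the other hand, the exponent sum of $\beta^*$ is $\writhe(D_r)+n_-$. Hence $\nu(\Phi(\Cv_r))=\writhe(D_r)$.
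\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{main4}, only the quasipositivity of $\beta$ is left to prove. The closures of $\beta$ and of the quasipositive braid $\beta^*$ are transversely isotopic. By the transverse Markov theorem \cite{OS,Wr}, the two braids are related by conjugations and by positive stabilizations and destabilizations. By Orevkov's theorem \cite{Or}, $\tau\in\Br_m$ is quasipositive if and only if $\tau\sigma_m\in\Br_{m+1}$ is. So $\beta$ is quasipositive.
\end{proof}

\begin{remark}
The theorems of \cite{Or,OS,Wr} are needed only to allow Vogel moves in an arbitrary order. Suppose that the right moves are made first. After them each region has at most one roof, and left moves preserve this property and the position of $p_0$. From then on, the isotopies leading to $\beta$ and to $\beta^*$ both miss the vertical line over $p_0$. Closed braids that are isotopic in the complement of the axis are conjugate \cite{Mo}. In this case $\beta$ is therefore conjugate to $\beta^*$, and Theorem~\ref{main3} gives its bands.
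\end{remark}

\begin{proof}[Proof of the `only if' part of Theorem~\ref{main2}]
The slice-Bennequin inequality \cite{Ru93} states that $\chi(F)\le m-e$ for every smooth oriented surface $F\subset B^4$ without closed components bounded by the closure of an $m$-braid of exponent sum $e$. Every output of the Yamada--Vogel algorithm has $n_++n_-$ strands and exponent sum $\writhe(D_r)$. If it is quasipositive, then $L_r$ bounds a braided surface with $\chi=n_++n_--\writhe(D_r)$. The inequality for $\beta^*$ gives $\chi\le n_+-n_--\writhe(D_r)$. Hence $n_-=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The number of strands}

\begin{proposition}\label{prop:sharp}
The braid index of a quasipositive link is the minimum of $n_+(D_r)$ over all its presentations as a $\Cc$-link.
\end{proposition}

\begin{proof}
One inequality follows from Theorem~\ref{main1}. For the other, let $m$ be the braid index. By Hayden \cite{Ha18}, the link is the closure of a quasipositive $m$-braid. By Rudolph \cite{Ru83a}, this braid is traced over $|x|=1$ by the roots of a polynomial $f(x,y)$ that is monic of degree $m$ in $y$. For small $\varepsilon>0$, the curve $f(x,y/\varepsilon)=0$ meets $S_1$ in the given link, which runs $m$ times along the circle $\{y=0\}$ and is $C^1$-close to it. So $\arg(x/(1+y))$ increases along the link. After a generic small perturbation of the polynomial, $D_1$ is a closed braid diagram with $m$ strands, and $n_+=m$.
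\end{proof}

\subsection{The doubly negative index}
The index $\ind_\#$ of \cite[Section 6]{BB} is the size of a certain set of crossings, each of which must be the only crossing between the two Seifert circles that it joins. So it vanishes if no crossing has this property.

\begin{proposition}\label{prop:index}
For every $k\ge1$ there is a smooth algebraic curve for which $L_r$ is the unknot, $n_-=k$ and $\ind_\#(D_r)=0$.
\end{proposition}

\begin{proof}
Let $p$ be a real polynomial that is positive inside an interval $I$ of length close to $(2k+1)\pi$ and has simple zeros at its ends. For $\theta\in\Rr/2\pi\mathbb Z$, let $p_1(\theta)\ge p_2(\theta)\ge\cdots$ be the values of $p$ at the lifts of $\theta$ to $I$. There are $k+1$ of them over an arc of the circle and $k$ elsewhere. We require that the graphs of the translates of $p|_I$ by $2\pi\mathbb Z$ have only transverse double points, and that each equation $p_j=p_{j+1}$, $1\le j\le k$, has at least two solutions. A smooth function with these properties is easily drawn, and they persist under $C^1$-approximation by polynomials.

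In the coordinates \eqref{eq:cayley}, consider the holomorphic curve
\[z=e^{\ii\zeta},\qquad W=\tfrac{\ii}{2}-\zeta+\ii\varepsilon^2p(\zeta),\]
where $\zeta$ ranges over a fixed neighborhood of $I$. It is embedded for small $\varepsilon>0$, because $W$ is injective. Writing $\zeta=\theta+\ii\varepsilon b$, we get
\[\varepsilon^{-2}\Im w=\Re p(\zeta)-\frac{e^{-2\varepsilon b}-1+2\varepsilon b}{2\varepsilon^2}\ \longrightarrow\ p(\theta)-b^2,\qquad \Re w\longrightarrow-\theta\]
as $\varepsilon\to0$, smoothly on compact sets. So one component of the intersection with the ball is a disc, transverse to the sphere and close to $\{\theta\in I,\ b^2\le p(\theta)\}$. The height has just two critical points on its boundary, which is therefore an unknot.

Since $z=e^{-\varepsilon b}e^{\ii\theta}$, the diagram is isotopic to the image of the oval $b^2=p(\theta)$ in the cylinder with coordinates $(\theta\bmod2\pi,b)$. Its Seifert circles are the boundaries of the sets $\{b^2\le p_j(\theta)\}$. These sets are annuli for $j\le k$ and a disc for $j=k+1$, so $n_-=k$. Each solution of $p_j=p_{j+1}$ gives one crossing with $b>0$ and one with $b<0$, and there are no other crossings. Thus any two adjacent circles are joined by at least two crossings, and $\ind_\#=0$.

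Finally, the disc extends to a closed complex submanifold of a slightly larger open ball. The second Cousin problem is solvable in a ball, so this submanifold is the regular zero set of a holomorphic function. A Taylor polynomial of high degree, changed by a small generic constant, defines a smooth algebraic curve with the same diagram.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:outward}}\label{sec:proofoutward}
The set of vectors $v$ satisfying \eqref{eq:outward} at $(t,p)$ is convex. By compactness of the link, each of them also works at all nearby pairs. A partition of unity gives a smooth, compactly supported vector field $V_t$ on $\Cc$ such that $v=V_t(p)$ always satisfies \eqref{eq:outward}.

Let $\psi_t$ be the inverse of the flow of $-V_t$. Then $\partial_t\psi_t=\dd\psi_t(V_t)$, so the Jacobian of the isotopy $(\psi_t(z_t),Z_t)$ is
\[\det(\dd\psi_t)\cdot\det(\partial_tz_t+V_t,\ \partial_sz_t)>0 .\]
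Glue the trace of this isotopy to $\Sigma$ and apply the map $(z,w)\mapsto(\psi_1^{-1}(z),w+\ii)$. The result is a filling of $L_1$ with no new branch points. It differs from $\Sigma$ by the trace of an isotopy of the boundary, so it is isotopic to $\Sigma$.\qed

\subsection{Proof of Lemma~\ref{lem:curl}}\label{sec:proofcurl}
By (O1), it is enough to treat one isotopy between lifts of $D$ and $D'$. Put $g(\eta)=\eta^2-\ii\eta^3$ and consider the arcs
\[z_t(s)=g(s-\ii t),\qquad Z_t(s)=s,\]
for small $s$ and $t$. Their trace is the complex curve $z=g(w)$, which has a positive branch point of order one at the origin, and $J=|g'|^2>0$ elsewhere.

The equation $z_t(s_1)=z_t(s_2)$ with $s_1<s_2$ reduces to $s_1=-s_2$ and $s_2^2=3t^2-2t$. So the projected arc is embedded for $t>0$ and has one loop for $t<0$. For $t<0$ the tangent vector is close to $2(s+\ii|t|)$ and turns clockwise, and the later passage through the crossing is the higher one. The loop is thus a negative curl.

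Insert the cusp $z_0$ into the relevant edge of $D'$, and extend the family by a cutoff so that it is constant away from a short arc. For small $\varepsilon$ we get an isotopy $L_t$, $|t|\le\varepsilon$, from a lift of $D$ to a lift of $D'$, up to planar isotopy. Away from $(t,p)=(0,0)$, condition \eqref{eq:outward} can be met by (O1). In a punctured neighborhood of $(0,0)$ it is met by $v=0$.

Repeat the argument of Section~\ref{sec:proofoutward} with $V_t(p)=0$ near $(0,0)$. There $\psi_t$ does not depend on $t$. So near the branch point the new trace is the image of $z=g(w)$ under an orientation preserving change of the coordinate $z$. It therefore has one positive branch point of order one, and $J>0$ everywhere else.\qed

\subsection{Proof of Lemma~\ref{lem:coil}}\label{sec:proofcoil}
We work with circles and rungs. A \emph{window} is a closed disc $\Delta\not\ni p_0$ whose boundary misses the rungs, and which can be identified with a rectangle, preserving orientation, in the following way. The circles not contained in $\Delta$ meet it in horizontal segments $A_1,\dots,A_N$, listed from the top and running from the left side to the right side. Let $R_0$ be the strip above $A_1$, and let $R_j$ be the strip just below $A_j$. All circles contained in a window are negative, since they do not surround $p_0$.

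\smallskip
\textbf{Step 1.} \emph{Some window contains a circle.}
By Lemma~\ref{lem:centered}, there is an embedded path from infinity to $p_0$ that avoids the rungs and crosses circles only from right to left. It starts on the left of every negative circle and on the right of every positive one. So it misses the negative circles and crosses each positive circle once. The complement of a thin neighborhood of this path in a large disc is a window containing all the negative circles.

\smallskip
\textbf{Step 2.} \emph{Isolating an outermost circle.}
Let $\Delta$ be a window containing a circle, and let $j$ be the least index such that $R_j$ contains one. The outermost circles in $R_j$ are negative, so none of them is a roof of the region surrounding it. Every rung on the outside of such a circle must therefore end on $A_j$. There is at least one such rung. Otherwise a closed component of the link would lie over $\Delta$, where by Lemma~\ref{lem:push} the height can be made strictly increasing. In particular $j\ge1$.

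The \emph{span} of an outermost circle is the smallest interval of $A_j$ containing the ends of its outer rungs. Choose an outermost circle $Q$ whose span $I$ is minimal under inclusion. Two consecutive outer rungs of $Q$, together with arcs of $I$ and of $Q$, bound a cell. An outermost circle in such a cell would have its span strictly inside $I$. So the cells contain no circles, and hence no further rungs. Let $K$ be the union of $I$, the outer rungs of $Q$, the cells, and the disc bounded by $Q$.

There are no circles above $A_j$. The rungs there join consecutive segments, and we may choose the coordinates so that they are vertical. A thin neighborhood $\Delta'$ of the union of $K$ with the vertical strip above $I$ is then a window. Its segments are parts of $A_1,\dots,A_j$, and its circles are $Q$ and those inside $Q$.

\smallskip
\textbf{Step 3.} \emph{Descent.}
If $Q$ surrounds no other circle, then $\Delta'$ is a coil. Otherwise push the bottom side of $\Delta'$ just across $Q$, away from the rungs. Since $Q$ is clockwise, it becomes a new segment $A_{j+1}$ running from left to right. We obtain a window that still contains a circle, but fewer circles than $\Delta$. Returning to Step~2, we reach a coil after at most $n_-$ rounds.\qed

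\subsection{Computing the braid}\label{sec:time}
We complete the proof of Theorem~\ref{main4}. A Vogel move is found by inspecting the faces. Its flatness is decided by the linear system
\[\ell(e)\ge1,\qquad \ell(c_F)\ge0,\qquad \ell(c_G)=0,\]
which has bounded integer coefficients and can be solved in polynomial time \cite{Kh}. There are at most $\binom n2$ moves. So $\beta_0$ is found in polynomial time and has length at most $c+n(n-1)$.

The destabilizations can now be performed all at once. Let $\mathcal T$ be the tangle with $n_+$ strands obtained from $\beta_0$ by closing its last $n_-$ strands below. The isotopies of Proposition~\ref{prop:remove} take place inside this tangle, so $\mathcal T$ is isotopic to the braid $\beta$. Draw its diagram with $M=O(c+n^2)$ straight segments whose vertices have integer coordinates of size $O(M)$. Let every crossing be a vertex of both strands.

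By Lemma~\ref{lem:push}, the diagram of $\mathcal T$ has a lift with increasing height. So the directed graph formed by the segments and the vertical chords has no directed cycle. Number its vertices so that the numbers increase along every arrow, and use these numbers as heights. Prolong the ends of the tangle by rays parallel to the $X$-axis, and apply the shear $X\mapsto X+\kappa Z$, where $\kappa$ is an integer exceeding the width of the picture.

The height grows by at least one along every segment, so all strands become graphs over the $X$-axis. We obtain a geometric braid isotopic to $\mathcal T$ as a tangle. It represents $\beta$, because a braid is determined by its action on the fundamental group of the punctured disc \cite{Ar}, and this action is an invariant of the tangle.

Make the projection generic by a small perturbation of the vertices. Two piecewise linear graphs with $m$ and $m'$ pieces then cross at most $m+m'$ times. Hence there are $O(n_+M)$ crossings in all, and sorting them by their $X$-coordinate gives the required word for $\beta$.\qed

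\end{document}
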